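\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}

\begin{document}
\sloppy

\title{\bf Random walks on graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a non-elementary virtually free group, acting on a Bass--Serre
tree $T$. For a class of finite range random walks on $G$, we prove that
the harmonic measure is Markovian and is given by the unique solution of a
finite quadratic system. The class contains the nearest-neighbor walks on
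free products of finite groups, and it contains a simple random walk on
every $G$. We then show that the multiplicative form of the harmonic
measure, known for free products, seldom survives. Assume that $G$ acts
freely and that all degrees in $T$ are at least three, and let $m$ be the
exit law of an invariant nearest-neighbor chain on $T$. Some finite range
walk on $G$ has a harmonic measure equivalent to $m$ if and only if all
the cycles of $G\backslash T$ pass through one vertex. Otherwise all these
harmonic measures are singular with respect to $m$. This settles the
analog of the singularity conjecture for torsion-free uniform lattices of
such trees, and determines the metric trees for which the inequality
between entropy, drift and volume can be an equality.
\end{abstract}

\smallskip

\textsl{AMS classification (2020):} Primary 60J10, 60B15, 60J50;
Secondary 20E08, 20C07.

\section{Introduction}

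It has been known since Dynkin and Malyutov \cite{DyMa} that a
nearest-neighbor random walk on a free group has a Markovian harmonic
measure. For a free product of finite groups, Mairesse and Math\'eus
\cite[Theorem 3.5]{MaMa} show that the harmonic measure is {\em Markovian
multiplicative}, and that it is obtained from the unique solution of a
finite system, the {\em Traffic Equations}. Infinite cyclic factors are
allowed in \cite{mair}. On a free group, Kaimanovich \cite{kaim26}
establishes a bijection between nearest-neighbor walks and multiplicative
measures. For walks of longer range on these groups the weights become
matrices, see Lalley \cite{lall} and Bordenave and Dubail \cite{BoDu}, and
the conclusion is only that the harmonic measure is hidden Markov
\cite{GaLe}. For results on the drift in general virtually free groups,
see the survey \cite{GiLe}.

\medskip

One may also start from a measure on the boundary and look for a walk.
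Connell and Muchnik \cite{CoMu} realize Gibbs measure classes in this way,
but their step laws need not have finite support. In hyperbolic space, the
{\em singularity conjecture} says that a finite range walk on a lattice
never yields the Lebesgue class. It was recently proved in dimension two
by B\'enard \cite{bena} and by Kosenko and Tiozzo \cite{KoTi}, and for
many lattices in higher dimension by Bogachev \cite{boga}. Gou\"ezel,
Math\'eus and Maucourant \cite{GMM} proved the corresponding statement for
word metrics on hyperbolic groups which are not virtually free. Groups
acting on trees are outside the scope of these theorems, and the free
products above show that no such statement holds for all of them.

\medskip

The purpose of this paper is to find out how far the theorem of
\cite{MaMa} extends. We replace the free product by an arbitrary
non-elementary virtually free group $G$, acting on a tree $T$ with finite
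quotient $Y$, and we allow steps of any finite range. The two words
``Markovian'' and ``multiplicative'' turn out to behave very differently.

\medskip

{\em Section \ref{se-markov}} - The Markov property extends to all $G$ and
$T$. If one step of the walk, read as a geodesic segment of $T$, is a
stopped Markov chain, then the harmonic measure is Markovian, and it is
given by the unique solution of a system of Traffic Equations (Theorem
\ref{th-markov}). When $Y$ is a star with trivial central group, this
gives back \cite[Theorem 3.5]{MaMa}. Every $G$ has a generating set whose
simple random walk satisfies the hypothesis. Among hyperbolic groups, the
virtually free ones are the only ones for which such a result can hold.

\medskip

{\em Section \ref{se-sing}} - Multiplicativity does not extend, and for
free actions we determine exactly when it is possible, even up to
equivalence of measures (Theorem \ref{th-sing}). The condition is that one
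vertex of $Y$ lies on all the cycles. When it fails, every finite range
harmonic measure is singular with respect to every multiplicative measure.
No symmetry is assumed, and the range is not bounded in advance. For a
regular tree, only two quotient graphs escape singularity. In the presence
of torsion we get a sufficient condition for singularity, but not a
classification.

\medskip

{\em Section \ref{se-expli}} - We work out an example. Consider the random
reduced word in the free group of rank two which repeats its last letter
with probability $\kappa$, and otherwise takes one of the two other
possible letters at random. Its law is equivalent to a finite range
harmonic measure if and only if $\kappa\leq 1/3$.

\medskip

{\em Section \ref{se-entropy}} - We characterize the metric graphs whose
fundamental group carries a symmetric finite range walk with entropy equal
to drift times volume.

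\medskip

Several ingredients have antecedents. Cutting a long step into short ones
is the idea of the linearization in \cite{BoDu}. Here it is done so that
the edge being crossed is the only memory needed. That a finite range walk
crosses a cut through finitely many states goes back to Derriennic
\cite{derr}, and a factorization across a cut is also the starting point
of \cite{KoTi,boga}. Characters of the group are used, in a different way,
in \cite{bena}. The proof of Lemma \ref{le-generator} borrows the use of
centers and extremal points from the geometric proofs of the division
algorithm in group rings, see \cite{AvDe}.

\section{Preliminaries}\label{se-prel}

\paragraph{Notations.}
The restriction of a measure $\theta$ to a set $B$ is $\theta|_B$, and its
total variation norm is $\|\theta\|$. A {\em cycle} of a graph is an
embedded circle, so loops and pairs of parallel edges are cycles. A {\em
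feedback vertex} is a vertex which belongs to all the cycles.

\subsection{Random walks on groups acting on trees}

Throughout, $T$ is a locally finite tree without leaves and with
infinitely many ends, and $o$ is a vertex of $T$. The group $G$ acts on
$T$ without inversions, with finite stabilizers, and with finite quotient
$Y=G\backslash T$. The groups which occur are exactly the finitely
generated virtually free groups which are not virtually cyclic \cite{KPS}.
The space of ends $\partial T$ is the Gromov boundary of $G$, and $G$ acts
minimally on it.

Let $E$ be the set of oriented edges of $T$. An edge $e$ goes from $e^-$
to $e^+$, and $\bar e$ is the opposite edge. We write $e\to f$, and call
$f$ a {\em successor} of $e$, if $f^-=e^+$ and $f\neq\bar e$. Iterated
successors are {\em descendants}. Removing $e$ leaves two half-trees. The
one containing $e^+$ is $T_e$, and its set of ends is $\partial_e$. We
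have
\begin{equation}\label{eq-desc}
\forall e,f\in E,\ \exists g\in G,\quad gf \text{ is a descendant of } e\:.
\end{equation}
Indeed, $f$ lies on the axis of a hyperbolic element $g_1$ and points to
its attracting end $\xi$. Choose $g_2$ with $g_2\xi\in\partial_e$ and take
$g=g_2g_1^n$ with $n$ large.

A probability $\mu$ on $G$ is {\em generating} if its support generates
$G$ as a group, and {\em admissible} if it generates $G$ as a semigroup.
Let $X_n$ be the product of $n$ independent elements of law $\mu$. The
following is proved in \cite[Section 7]{kaim00}.

\begin{proposition}\label{pr-harm}
If $\mu$ is generating, then $X_no$ converges a.s. to a point of
$\partial T$. The law $\mu^\infty$ of the limit, called the {\em harmonic
measure}, is the only probability on $\partial T$ such that
$\mu^\infty=\sum_g\mu(g)\,g\mu^\infty$.
\end{proposition}

In particular the walk is transient. If $\mu$ is admissible, the support
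of $\mu^\infty$ is $G$-invariant, hence equal to $\partial T$.

\subsection{Markovian and multiplicative measures}

A {\em Markovian family} is a family $(\rho_e)_{e\in E}$ of non-zero
finite positive measures such that $\rho_e$ is carried by $\partial_e$,
$g\rho_e=\rho_{ge}$, and
\begin{equation}\label{eq-family}
\rho_e=\sum_{f:\,e\to f}q(e,f)\,\rho_f\:,\qquad q(e,f)>0\:.
\end{equation}
A probability $m$ on $\partial T$ is {\em Markovian} if
$m=\sum_{e^-=o}w(e)\rho_e$ for such a family and some $w(e)>0$. Set
$r(e)=\|\rho_e\|$. For a geodesic $e_1\to\cdots\to e_n$ issued from $o$,
\begin{equation}\label{eq-cyl}
m(\partial_{e_n})=w(e_1)\,q(e_1,e_2)\cdots q(e_{n-1},e_n)\,r(e_n)\:.
\end{equation}
So the edges of a ray of law $m$ form a Markov chain, with $G$-invariant
transition probabilities $q(e,f)r(f)/r(e)$.

\medskip

Consider now a Markov chain on the vertices of $T$ which moves from $e^-$
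to $e^+$ with probability $\pi(e)>0$, where $\pi$ is $G$-invariant and
$\sum_{e^-=x}\pi(e)=1$. Its successive visits to $Go$ are the orbit of $o$
under an admissible random walk on $G$. So it is transient and converges
to an end. Let $m_x$ be the law of this end when starting from $x$. The
measures $m_x$ are equivalent and have full support. Let $F(e)$ be the
probability of ever reaching $e^+$ from $e^-$, and set
$\rho_e=m_{e^+}|_{\partial_e}$. The strong Markov property gives
\begin{equation}\label{eq-mx}
m_{e^+}=\rho_e+F(\bar e)\rho_{\bar e}\:,\qquad
m_{e^-}=F(e)\rho_e+\rho_{\bar e}\:,
\end{equation}
and shows that $(\rho_e)$ is a Markovian family with $q(e,f)=F(f)$.

\begin{definition}
A {\em multiplicative} measure is the exit law $m=m_o$ of such a chain.
\end{definition}

On the Cayley tree of a free group, these are exactly the Markovian
multiplicative measures, see \cite{kaim26}. A function $H$ on the vertices
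is {\em harmonic} if $H(x)=\sum_{e^-=x}\pi(e)H(e^+)$ for all $x$.

\medskip

The algebra $R=\R[G]$ acts on the finite signed measures on $\partial T$.
Given a Markovian family, the linear span $M$ of the $\rho_e$ is a left
$R$-module.

\begin{lemma}\label{le-forms}
(i) If $\Lambda:E\to\R$ satisfies
$\Lambda(e)=\sum_{e\to f}q(e,f)\Lambda(f)$ for all $e$, there is a linear
form $\lambda$ on $M$ with $\lambda(\rho_e)=\Lambda(e)$ for all $e$.

(ii) In the multiplicative case, $(m_{e^-},m_{e^+})$ and
$(\rho_e,\rho_{\bar e})$ span the same plane. For every harmonic function
$H$, there is a linear form $\lambda$ on $M$ with $\lambda(m_x)=H(x)$ for
all $x$.
\end{lemma}

\begin{proof}
Let $B_n$ and $S_n$ be the ball and the sphere of radius $n\geq1$ around
$o$, and let $M_n$ be spanned by the $\rho_e$ with $e$ in $B_n$. Iterating
\eqref{eq-family}, each of them is a combination of the $\rho_f$ with
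$f^-\in S_{n-1}$ and $f^+\in S_n$. These have disjoint supports, so they
form a basis of $M_n$. Define $\lambda$ on this basis by $\Lambda$. The
same iteration gives $\lambda(\rho_e)=\Lambda(e)$ for all $e$ in $B_n$.
Letting $n$ grow proves (i).

By transience $F(e)F(\bar e)<1$, so \eqref{eq-mx} can be inverted. Hence
$M_n$ is spanned by the $m_x$, $x\in B_n$. Each such $m_x$ is the average
of the $m_y$, $y\in S_n$, for the law of the first point hit in $S_n$.
Since $\dim M_n=|S_n|$, these $m_y$ form a basis. Set $\lambda(m_y)=H(y)$
on $S_n$. Then $\lambda(m_x)=H(x)$ on $B_n$, because $H(x)$ is the same
average of the $H(y)$.
\end{proof}

\section{Virtually Free Groups Have Markovian Harmonic
Measures}\label{se-markov}

Consider $G$-invariant non-negative weights $\alpha(e)$, $\beta(e)$ and
$k(e,f)$. We require that $\alpha(e)=0$ unless $e^-\in Go$, that
$\beta(e)=0$ unless $e^+\in Go$, that $k(e,f)=0$ unless $e\to f$, and that
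\[
\sum_{e^-=o}\alpha(e)=1\:,\qquad
\forall e\in E,\quad \beta(e)+\sum_f k(e,f)=1\:.
\]
They define a random geodesic segment issued from $o$. Its first edge has
law $\alpha$. After the edge $e$, it stops with probability $\beta(e)$,
and goes on along $f$ with probability $k(e,f)$. Assume that its length is
bounded, and let $Z\in Go$ be its endpoint.

\begin{definition}
A {\em Markovian step law} is a probability on $G$ of the form
$\mu(g)=P\{Z=go\}/|G_o|$, where $G_o$ is the stabilizer of $o$.
\end{definition}

For $f^-=e^+$, the case $f=\bar e$ included, set
$p(e,f)=k(e,f)+\beta(e)\alpha(f)$.

\begin{definition}[Traffic Equations]
The unknown is a $G$-invariant function $x(e,f)$ of the pairs of edges
with $f^-=e^+$. The {\em Traffic Equations} are
\begin{equation}\label{eq-traffic}
x(e,f)=p(e,f)+\sum_{c:\,e\to c}x(e,c)\,x(c,\bar c)\,p(\bar c,f)\:.
\end{equation}
\end{definition}

By invariance, this is a finite quadratic system. Let $\cB$ be the set of
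invariant non-negative $x$ such that $x(e,\bar e)<1$ for all $e$.

\begin{theorem}\label{th-markov}
Let $\mu$ be an admissible Markovian step law on $G$. The Traffic
Equations have exactly one solution $q$ in $\cB$. The harmonic measure
$\mu^\infty$ is Markovian. It is given by \eqref{eq-cyl}, where
$r(e)=1-q(e,\bar e)$ and $w$ is the unique solution of the linear system
\begin{equation}\label{eq-w}
w(f)=\alpha(f)+\sum_{c^-=o}w(c)\,q(c,\bar c)\,p(\bar c,f)\:,\qquad f^-=o\:.
\end{equation}
\end{theorem}

\begin{proof}
Put the segments $[X_no,X_{n+1}o]$ end to end. The successive edges
$(\varepsilon_n)_{n\geq0}$ of this path form a Markov chain on $E$, with
initial law $\alpha$ and transition matrix $p$. The segments have bounded
length, so the chain converges to the same end as $X_no$. It is
irreducible. Indeed, both sides of an edge meet $Go$, so by admissibility
every edge is crossed with positive probability from any starting point in
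$Go$. In particular every edge belongs to a possible segment, and a new
segment starts a bounded time later.

{\em Existence.} Start the chain from $\varepsilon_0=e$, and let $\tau$ be
the hitting time of $\bar e$. For $f^-=e^+$, let $q(e,f)$ be the expected
number of integers $n$ with $1\leq n\leq\tau$ and $\varepsilon_n=f$. It is
finite by transience, and $q(e,\bar e)=P_e\{\tau<\infty\}$. The first
departure from the vertex $e^+$ has law $p(e,\cdot)$. After a departure
along $c\neq\bar e$, the path comes back to $e^+$ with probability
$q(c,\bar c)$. It can only do so along $\bar c$, and the next departure
then has law $p(\bar c,\cdot)$. Hence $q$ solves \eqref{eq-traffic}. In
the same way, the expected number $w(f)$ of visits to $f$ under the
initial law $\alpha$ solves \eqref{eq-w}.

Set $\rho_e(B)=P_e\{\tau=\infty,\ \lim_n\varepsilon_n\in B\}$. This
measure is carried by $\partial_e$, has mass $1-q(e,\bar e)$, and depends
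equivariantly on $e$. A path which starts outside $T_f$ and converges to a
point of $\partial_f$ has exactly one visit to $f$ which is not followed
by a visit to $\bar f$. Summing over the time of that visit, we obtain
\[
\rho_e=\sum_{e\to f}q(e,f)\rho_f\:,\qquad
\mu^\infty=\sum_{f^-=o}w(f)\rho_f\:.
\]
So \eqref{eq-cyl} holds for $\mu^\infty$. As $\mu^\infty$ has full
support, all the factors in \eqref{eq-cyl} are positive. By
\eqref{eq-desc}, every edge has a translate pointing away from $o$. Hence
$r(e)>0$ for all $e$, and $q(e,f)>0$ whenever $e\to f$. Thus $\mu^\infty$
is Markovian and $q\in\cB$. The matrix of \eqref{eq-w} has row sums
$q(c,\bar c)<1$, so $w$ is the only solution of that system.

{\em Uniqueness.} Given $e$, consider the chain on the finite set of edges
leaving $e^+$ which has initial law $p(e,\cdot)$ and jumps from $c$ to $f$
with probability $p(\bar c,f)$. It reaches $\bar e$ almost surely: by
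irreducibility there is a $p$-path from $\bar c$ to $\bar e$, and the
departures from $e^+$ along it lead the finite chain from $c$ to $\bar e$.
Declare the edges visited before $\bar e$, counted with multiplicity, to
be the children of $e$. This defines a Galton--Watson process with the
finite set of types $G\backslash E$. Let $\Phi=(\Phi_e)$ be its generating
function.

Let $x\in\cB$ solve \eqref{eq-traffic} and set $y(c)=x(c,\bar c)$. For
fixed $e$ and $y$, the system is linear in $x(e,\cdot)$, with a matrix
whose row sums are less than 1. Its Neumann series expresses $x$ in terms
of $y$, and for $f=\bar e$ it reads $y(e)=\Phi_e(y)$. It remains to see
that $\Phi$ has at most one fixed point in $[0,1)^{G\backslash E}$.

A $p$-path from $e$ to its first visit to $\bar e$ splits into shorter
paths of the same kind, one for each child of $e$. By induction on the
length, it encodes a finite genealogy of positive probability. So each
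type dies out with positive probability. Therefore the size of the $n$-th
generation tends a.s. to $0$ or to $\infty$. Now $\Phi^{\circ n}_e(y)$ is
the expectation of the product of $y$ over this generation. If
$\max y<1$, it converges to the extinction probability of type $e$. So a
fixed point $y$ must be the vector of extinction probabilities.
\end{proof}

\paragraph{Free products.}
Let $G=\star_iG_i$ be a free product of finite groups, other than
$\Z/2\Z\star\Z/2\Z$. Set $\Sigma_i=G_i\setminus\{1\}$ and
$\Sigma=\sqcup_i\Sigma_i$. Let $T$ be the tree in which each $g\in G$ is
joined to the cosets $gG_i$, and let $o=1$. Every admissible $\mu$ on
$\Sigma$ is a Markovian step law: go from $1$ to $G_i$ with probability
$\mu(\Sigma_i)$, then to $a\in\Sigma_i$ with probability
$\mu(a)/\mu(\Sigma_i)$, and stop. At the vertices of $Go$ we have
$p(\cdot,f)=\alpha(f)$. So \eqref{eq-traffic} and \eqref{eq-w} give
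$q(e,f)=b(e)\alpha(f)$ for $e^+\in Go$, and $w=b_0\alpha$, for some numbers
$b(e)$ and $b_0$. Grouping the factors of \eqref{eq-cyl} by letters, the
cylinder of a normal form word $u_1\cdots u_n$ has a mass of the form
$Q(u_1)\cdots Q(u_{n-1})r_0(u_n)$. Additivity forces
$Q(a)=r_0(a)/r_0(\Sigma\setminus\Sigma_i)$ for $a\in\Sigma_i$. This is the
Markovian multiplicative measure of \cite[Theorem 3.5]{MaMa}.

\paragraph{Natural generators.}
We now show that Theorem \ref{th-markov} applies to every $G$ and $T$.
Choose a spanning tree of $Y$, rooted at the image of $o$. An edge of $T$
is {\em descending}, resp. {\em ascending}, if its image belongs to the
spanning tree and points away from, resp. towards, the root. The other
edges are {\em transversal}. An {\em arch} is a path made of some
descending edges, then at most one transversal edge, then some ascending
edges. Set
\[
\Sigma=\{g\in G\setminus G_o \mid [o,go]\text{ is an arch}\}\:.
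\]
For a free product as above, this is again $\sqcup_i\Sigma_i$.

\begin{proposition}\label{pr-natural}
The set $\Sigma$ is finite, symmetric, and generates $G$. The uniform
probability on $\Sigma$ is a Markovian step law.
\end{proposition}

\begin{proof}
Arches have bounded length and the reverse of an arch is an arch, so
$\Sigma$ is finite and symmetric. For each vertex $x$, choose an ascending
path from $x$ to a vertex $\hat x\in Go$; it is trivial if $x\in Go$. If
$x$ and $y$ are neighbors, the path from $\hat x$ down to $x$, then to
$y$, then up to $\hat y$, is an arch. An arch can only backtrack at a
descending edge followed by an ascending one, and erasing these two edges
leaves an arch. So $[\hat x,\hat y]$ is a possibly trivial arch. Applying
this along $[o,go]$ shows that $\Sigma\cup G_o$ generates $G$. In
particular $\Sigma\neq\emptyset$. As $G_o\Sigma=\Sigma$, the set $\Sigma$
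alone generates $G$.

Call a pair $e\to f$ {\em allowed} if $e$ is descending or $f$ is
ascending. A geodesic is an arch iff all its pairs of consecutive edges
are allowed. Let $n(e)$ be the number of geodesic arches which begin with
$e$ and end in $Go$. Since $\Sigma$ generates $G$, some translate of a
segment $[o,go]$, $g\in\Sigma$, crosses $e$. Hence $n(e)\geq1$. Moreover
$n(e)={\bf 1}_{\{e^+\in Go\}}+\sum n(f)$, the sum being over the allowed
pairs $e\to f$. Take $\alpha$ proportional to $n$ on the edges leaving
$Go$, $k(e,f)=n(f)/n(e)$ on allowed pairs and $0$ elsewhere, and
$\beta(e)={\bf 1}_{\{e^+\in Go\}}/n(e)$. The products telescope, so $Z$ is
uniform on $\Sigma o$. Since $\Sigma G_o=\Sigma$, the step law is uniform
on $\Sigma$.
\end{proof}

\begin{corollary}\label{co-hyp}
For a non-elementary hyperbolic group, the following are equivalent.

(i) The group is virtually free.

(ii) For some finitely supported admissible $\mu$, all the derivatives
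$dg\mu^\infty/d\mu^\infty$ are locally constant on the Gromov boundary.

In (ii), one can then take $\mu$ uniform on a symmetric generating set.
\end{corollary}

\begin{proof}
Assume (i) and take $\mu$ as in Proposition \ref{pr-natural}. By Theorem
\ref{th-markov}, both $\mu^\infty$ and $g\mu^\infty$ are positive
multiples of $\rho_e$ on $\partial_e$, when $e$ points away from $o$ and
is far enough. This gives (ii). Conversely, by Ancona's theorem
\cite[Section 27]{woes}, the Martin boundary of $\mu$ is the Gromov
boundary. So the derivatives have continuous versions which separate the
points of the boundary. If they are locally constant, the boundary is
totally disconnected, and the group is virtually free \cite{KaBe}.
\end{proof}

Let $\gamma=\lim_n d(o,X_no)/n$ be the drift and let
$h=\lim_n-\frac1n\log\mu^{*n}(X_n)$ be the entropy. Their classical
expressions (see \cite{GMM,kaim00}) are
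\begin{align}
\gamma&=\sum_g\mu(g)\Bigl[d(o,go)-2\sum_{e\in[o,g^{-1}o]}
\mu^\infty(\partial_e)\Bigr]\:,\label{eq-drift}\\
h&=-\sum_g\mu(g)\int\log\frac{dg^{-1}\mu^\infty}{d\mu^\infty}\,
d\mu^\infty\:,\nonumber
\end{align}
where the edges point away from $o$. In the setting of Theorem
\ref{th-markov}, both are finite sums, explicit in $q$ and $w$.

\section{Multiplicative Measures Are Seldom Harmonic}\label{se-sing}

The measures given by Theorem \ref{th-markov} need not be multiplicative.
The next result shows that, in general, no other choice of a finite range
walk can repair this.

\begin{theorem}\label{th-sing}
Let $m$ be a multiplicative measure on $\partial T$. Assume that $G$ acts
freely and that all the vertices have degree at least $3$.

(i) If $Y$ has a feedback vertex, there is a finitely supported admissible
$\mu$ such that $\mu^\infty$ is equivalent to $m$.

(ii) If $Y$ has no feedback vertex, then $\mu^\infty$ and $m$ are mutually
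singular for every finitely supported generating $\mu$.

When $Y$ has two vertex-disjoint cycles, the conclusion of (ii) holds
without the assumptions on the action and on the degrees.
\end{theorem}

We first obtain two necessary conditions for non-singularity, which
involve only the module $M$ and hold for any Markovian measure. We then
check that one of them fails when there is no feedback vertex.

\subsection{Two necessary conditions}

Let $m$ be a Markovian measure, with family $(\rho_e)$ and module $M$. Let
$\mu$ be finitely supported and generating. Set $\nu=\mu^\infty$,
$N=R\nu$, and
\[
V_e=\mathrm{span}\,\{(z\nu)|_{\partial_e}\mid z\in G,\ zo\notin T_e\}\:.
\]
We have $gV_e=V_{ge}$. If $e\to f$, restriction to $\partial_f$ maps $V_e$
into $V_f$.

\begin{lemma}\label{le-cut}
The space $V_e$ is a finite dimensional subspace of $N$.
\end{lemma}

\begin{proof}
Set $A=\{g\mid go\in T_e\}$ and let $z\notin A$. The indicator of the
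event $\{\lim_n zX_no\in\partial_e\}$ is a.s. equal to
$\sum_n[{\bf 1}_A(zX_{n+1})-{\bf 1}_A(zX_n)]$. Only finitely many pairs
$(x,y)\in G^2$ satisfy $\mu(x^{-1}y)>0$ and
${\bf 1}_A(x)\neq{\bf 1}_A(y)$, since $xo$ and $yo$ must then be close to
$e$. Let $\Gamma(z,x)<\infty$ be the expected number of visits of $(zX_n)$
to $x$. The number of non-zero terms in the series is integrable, and the
Markov property at time $n+1$ yields
\[
(z\nu)|_{\partial_e}=\sum_{x,y}\bigl[{\bf 1}_A(y)-{\bf 1}_A(x)\bigr]\,
\Gamma(z,x)\,\mu(x^{-1}y)\;y\nu\:.
\]
The elements $y$ which contribute lie in a finite set independent of $z$.
\end{proof}

\begin{lemma}\label{le-zoom}
If $\nu$ and $m$ are not mutually singular, then $\rho_e\in V_e$ for all
$e$. In particular $M\subset N$.
\end{lemma}

\begin{proof}
Let $\delta(e)$ be the distance in total variation from
$\rho_e/\|\rho_e\|$ to $V_e$. It is $G$-invariant, so it takes finitely
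many values. Let $\varphi$ be the density of the absolutely continuous
part of $\nu$ with respect to $m$. By the Lebesgue differentiation theorem
for cylinders, for $m$-almost every $\xi$, the edges $e_n$ of the ray from
$o$ to $\xi$ satisfy
\[
\bigl\|\,\nu|_{\partial_{e_n}}-\varphi(\xi)\,m|_{\partial_{e_n}}\bigr\|
\,/\,m(\partial_{e_n})\longrightarrow0\:.
\]
Choose such a $\xi$ with $\varphi(\xi)>0$. We have
$\nu|_{\partial_{e_n}}\in V_{e_n}$ and
$m|_{\partial_{e_n}}/m(\partial_{e_n})=\rho_{e_n}/\|\rho_{e_n}\|$. Hence
$\delta(e_n)\to0$, and so $\delta(e)=0$ for some $e$. By Lemma
\ref{le-cut}, $V_e$ is closed, so $\rho_e\in V_e$. This property passes to
the descendants of $e$ by restriction, and to all edges by
\eqref{eq-desc}.
\end{proof}

Let $\chi:G\to(0,\infty)$ be a homomorphism. A {\em $\chi$-form} on an
$R$-module is a linear form $\lambda$ such that
$\lambda(g\theta)=\chi(g)\lambda(\theta)$ for all $g$ and $\theta$.

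\begin{proposition}\label{pr-obstr}
Assume that $\nu$ and $m$ are not mutually singular.

(i) If $M$ has a non-zero $\chi$-form, then $\sum_g\mu(g)\chi(g)=1$.

(ii) If $G$ acts freely, then $M=R\theta$ for some $\theta\in M$.
\end{proposition}

\begin{proof}
Consider the external direct sums $\cV=\bigoplus_{e\in E}V_e$ and
$\cU=\bigoplus_{e\in E}\R\rho_e$. By Lemmas \ref{le-cut} and
\ref{le-zoom}, they are finitely generated $R$-modules and
$\cU\subset\cV$. Let $L$ be the endomorphism of $\cV$ which sends
$\theta\in V_e$ to the family $(\theta|_{\partial_f})_{e\to f}$. It
preserves $\cU$. Let $S:\cV\to N$ be the sum of the components. Then
$S(\cU)=M$, and $S$ is onto because
$z\nu=\sum_{e^-=zo}(z\nu)|_{\partial_e}$. We claim that
\begin{equation}\label{eq-ker}
\ker S=(1-L)\cV\:.
\end{equation}
Clearly $SL=S$. Conversely, apply $L$ repeatedly to the individual
components of an element of $\cV$. This does not change its class modulo
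$(1-L)\cV$, and for $n$ large it leads to an element carried by the edges
going from $S_{n-1}$ to $S_n$. On such elements $S$ is injective, the
corresponding sets $\partial_e$ being disjoint. This proves
\eqref{eq-ker}.

(i) The $\chi$-forms on $\cV$ and on $\cU$ make up finite dimensional
spaces $W_\cV$ and $W_\cU$, on which $L$ acts by composition. For one edge
in each orbit, choose a complement of $\R\rho_e$ in $V_e$ invariant under
the finite stabilizer of $e$. The translates of these spaces form a
complement of the submodule $\cU$. So the restriction map
$W_\cV\to W_\cU$ is onto. A non-zero $\chi$-form on $M$, composed with
$S$, is a non-zero fixed vector of $L$ in $W_\cU$. Hence 1 is also an
eigenvalue of $L$ in $W_\cV$. By \eqref{eq-ker}, an eigenvector defines a
non-zero $\chi$-form $\lambda$ on $N$. Since $N=R\nu$, we have
$\lambda(\nu)\neq0$. Apply $\lambda$ to $\nu=\sum_g\mu(g)g\nu$ to
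conclude.

(ii) Here $G$ is a free group, and $\cV/\cU$ is a free module of some
finite rank $j$. By \eqref{eq-ker}, $N/M\simeq R^j/K$, where $K$ is the
image of $1-L$ acting on $\cV/\cU$. So $K$ is generated by $j$ elements.
We also have $N/M\simeq R/J$, where $J=\{a\in R\mid a\nu\in M\}$. By
Schanuel's lemma, $J\oplus R^j\simeq K\oplus R$, and this module is
generated by $j+1$ elements. Now, by a theorem of Cohn and Lewin
\cite{cohn,lewi}, every left ideal in the group algebra of a free group
over a field is a free module. Tensoring with the trivial module $\R$, we
get $\mathrm{rank}(J)+j\leq j+1$. So $J=Ra$ for some $a$, and
$M=J\nu=R(a\nu)$.
\end{proof}

The next two lemmas put these conditions in the form in which they will be
used.

\begin{lemma}\label{le-char}
Let $\phi,\psi:G\to\Z$ be homomorphisms, with $\phi\neq0$. Assume that for
each $\epsilon\in\{-1,1\}$ there is a compact set $I\subset(0,\infty)$
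with the following property: for all large $s$, there is $t\in I$ such
that $M$ has a non-zero $\chi$-form for
$\chi=s^{\epsilon\phi}t^{\psi}$. Then $\nu$ and $m$ are mutually singular.
\end{lemma}

\begin{proof}
Otherwise Proposition \ref{pr-obstr} gives
$\mu(g)s^{\epsilon\phi(g)}t^{\psi(g)}\leq1$ for all $g$. Letting
$s\to\infty$, we get $\epsilon\phi\leq0$ on the support of $\mu$, for both
signs. As $\mu$ is generating, $\phi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le-generator}
If $G$ acts freely and $M=R\theta$, then
$\theta\in\R\rho_e+\R\rho_{\bar e}$ for some edge $e$.
\end{lemma}

\begin{proof}
Say that $e$ is {\em good} for an element $\eta\in M$ if
$\eta|_{\partial_e}\in\R\rho_e$, and {\em bad} otherwise. The successors
of a good edge are good. The edges pointing away from $o$ are good, with
finitely many exceptions. Suppose that the conclusion fails. Then, for
every $e$, at least one of $e$ and $\bar e$ is bad for $\theta$.

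Let $\sigma$ be the set of vertices $x$ such that all the edges ending at
$x$ are bad for $\theta$. It is finite. We claim that
\begin{equation}\label{eq-bad}
e\text{ is bad for }\theta\iff T_e\cap\sigma\neq\emptyset\:.
\end{equation}
If $x\in T_e\cap\sigma$, then $e$ or one of its descendants ends at $x$
and is bad, so $e$ is bad. Conversely, starting from a bad edge $e$,
follow bad successors as long as possible. This stops at a bad edge $c$
whose successors are all good. Their opposites are bad, so $c^+\in\sigma$.
This proves \eqref{eq-bad}, and shows that $\sigma\neq\emptyset$.

View $T$ as a metric tree with edges of length 1. Let $2\ell$ be the
diameter of $\sigma$, and let $\omega$ be the midpoint of a diameter. For
any point $z$, the maximum of $d(z,x)$ over $x\in\sigma$ is
$d(z,\omega)+\ell$. If $x$ attains it, then $\omega$ is the point of
$[z,x]$ at distance $\ell$ from $x$.

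Fix an edge $e_0$, with midpoint $z$, and write
$\rho_{e_0}=\sum_{g\in C}a_g\,g\theta$, with $C$ finite and all
$a_g\neq0$. Choose $g\in C$ and $x\in g\sigma$ so that $d(z,x)$ is
maximal. Let $e$ be the edge which ends at $x$ and points away from $z$.
Suppose that $T_e$ meets $g'\sigma$, with $g'\in C$. By maximality,
$x\in g'\sigma$ and $x$ is a farthest point of $g'\sigma$ from $z$. So
$g\omega$ and $g'\omega$ are both the point of $[z,x]$ at distance $\ell$
from $x$, and $g'=g$ since the action is free. By \eqref{eq-bad}, the edge
$e$ is bad for $g\theta$ and good for all the other terms of the sum. So
it is bad for $\rho_{e_0}$. This is absurd: the edges $e_0$ and
$\bar e_0$ are good for $\rho_{e_0}$, and $e$ is one of them or a
descendant of one of them.
\end{proof}

\subsection{Proof of Theorem \ref{th-sing}}

Denote by $[x]$ the image in $Y$ of a vertex $x$.

\medskip

{\em Case 1: $Y$ has a feedback vertex $[x]$.} The components of
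$T\setminus Gx$ are copies of those of the finite forest $Y\setminus[x]$.
So the successive visits to $Gx$ of the nearest-neighbor chain form an
admissible random walk on $G$ with finite range. Its harmonic measure is
$m_x$, which is equivalent to $m$.

\medskip

{\em Case 2: $Y$ has two vertex-disjoint cycles $C_1$ and $C_2$.} Here the
action need not be free, and the degrees are arbitrary. Orient both
cycles. For $s,t>0$, set $u(e)=s$ if the image of $e$ runs along $C_1$,
and $u(e)=s^{-1}$ if it runs along $C_1$ backwards. Define
$u(e)=t^{\pm1}$ likewise for $C_2$, and set $u(e)=1$ otherwise. Let $U(x)$
be the product of $u$ along $[o,x]$. Then $U(gx)=\chi(g)U(x)$, where
$\chi=s^\phi t^\psi$ for two homomorphisms $\phi,\psi:G\to\Z$. Lifting
$C_1$ shows that $\phi\neq0$. Define a matrix indexed by the vertices of
$Y$ by
\[
P_{s,t}([x],[y])=\sum_{e^-=x,\ [e^+]=[y]}\pi(e)u(e)\:,\qquad
\Delta(s,t)=\det(1-P_{s,t})\:.
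\]
If $\Delta(s,t)=0$, take $\eta\neq0$ with $P_{s,t}\eta=\eta$. The function
$H(x)=U(x)\eta([x])$ is harmonic, and $H(gx)=\chi(g)H(x)$. By Lemma
\ref{le-forms}, $M$ then has a non-zero $\chi$-form.

Let $n_1$ be the length of $C_1$. In the expansion of $\Delta$, the power
of $s$ is at most $n_1$. It equals $n_1$ only when each vertex of $C_1$
contributes the edge of $C_1$ which leaves it. These entries and the
cyclic permutation contribute the sign $(-1)^{n_1}(-1)^{n_1-1}=-1$. So the
coefficient of $s^{n_1}$ is $-c_1D(t)$, where $c_1>0$ and $D(t)$ is the
principal minor of $1-P_{s,t}$ on the vertices outside $C_1$.

The matrix $P_{1,1}$ is stochastic and irreducible, so the proper
principal minors of $1-P_{1,1}$ are positive (the empty minor being 1).
Thus $D(1)>0$. Moreover, the same expansion along $C_2$ shows that the
leading coefficient of $D$ is negative. Fix $t_0>1$ with $D(t_0)<0$. For
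all large $s$ we have $\Delta(s,1)<0<\Delta(s,t_0)$, so $\Delta(s,t)=0$
for some $t\in[1,t_0]$. Reversing the orientation of $C_1$ changes $\phi$
into $-\phi$. Lemma \ref{le-char} applies, and gives the singularity.

\medskip

{\em Case 3: $Y$ has neither a feedback vertex nor two disjoint cycles.}
Then $Y$ has no loop, since the vertex of a loop would lie on every cycle.
Suppose that $\mu^\infty$ and $m$ are not mutually singular. By
Proposition \ref{pr-obstr} and Lemmas \ref{le-generator} and
\ref{le-forms}, the module $M$ is generated by $am_x+bm_y$, for two
neighbors $x,y$ and some $(a,b)\neq(0,0)$. We construct a non-zero
harmonic function $H$ such that
\begin{equation}\label{eq-kill}
\forall g\in G,\qquad aH(gx)+bH(gy)=0\:.
\end{equation}
The associated linear form is then non-zero and vanishes on
$R(am_x+bm_y)=M$, which is the desired contradiction.

Assume first that $ab\neq0$. Mark the edges $\{gx,gy\}$. Since $Y$ has no
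loop and the action is free, each vertex belongs to at most one marked
edge. Set $H(x)=b$, $H(y)=-a$, and extend $H$ outwards. Let $z$ be a
vertex such that $H$ is known at $z$ and at exactly one of its neighbors.
At least two neighbors remain. If one of them is joined to $z$ by a marked
edge, give it the value imposed by \eqref{eq-kill}. At least one neighbor
is still free, and we choose the remaining values so that $H$ is harmonic
at $z$. By induction, this defines the required function.

Assume now that $b=0$, the case $a=0$ being symmetric. We need $H=0$ on
$Gx$. Some component of $Y\setminus[x]$ contains a cycle. At least two
edges lead from $[x]$ to such components. Indeed, if there were only one,
then removing the component to which it leads would leave a finite graph
with all degrees at least 2, hence a second cycle disjoint from the first.
Consequently, each vertex of $Gx$ is adjacent to at least two infinite
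components of $T\setminus Gx$.

Let $\Omega$ be an infinite component, and let $\Gamma_\Omega$ be the
Green function of the chain killed on leaving $\Omega$. Fix
$z_0\in\Omega$ and let $z_n$ go to infinity in $\Omega$. By Harnack's
inequality, a subsequence of
$\Gamma_\Omega(\cdot,z_n)/\Gamma_\Omega(z_0,z_n)$ converges pointwise. The
limit $H_\Omega$, extended by 0, is positive on $\Omega$. It is harmonic
everywhere, except at the vertices of $Gx$ adjacent to $\Omega$, where its
value is 0 and its average is positive.

Start from one function $H_\Omega$. At each vertex of $Gx$ adjacent to
$\Omega$, choose another adjacent infinite component $\Omega'$, and add
the multiple of $H_{\Omega'}$ which restores harmonicity at this vertex.
Repeat the operation at the other vertices of $Gx$ adjacent to the new
components, and so on. As $T$ is a tree, no component and no vertex is met
twice. The resulting function is harmonic and non-zero, and it vanishes on
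$Gx$. \qed

\begin{corollary}\label{co-regular}
Let $G$ act freely on the regular tree of degree $d\geq3$, with finite
quotient $Y$, and let $m$ be the uniform measure on $\partial T$ seen from
$o$. Then $\mu^\infty$ is singular with respect to $m$ for all finitely
supported generating $\mu$, with exactly two exceptions: $Y$ has one
vertex, or $Y$ consists of two vertices joined by $d$ edges.
\end{corollary}

\begin{proof}
The measure $m$ is the exit law of the simple random walk on $T$. Both
exceptional graphs have a feedback vertex. Conversely, let $Y$ have
$n\geq2$ vertices and a feedback vertex. Removing it leaves a forest with
$n-1$ vertices and at least $nd/2-d$ edges. So $nd/2-d\leq n-2$, which
forces $n=2$. The second vertex carries no loop, so its $d$ edges all go
to the first one.
\end{proof}

This applies to the torsion-free cocompact lattices of
$\mathrm{PGL}_2(\Q_p)$, with $d=p+1$ and $\partial T={\mathbb P}^1(\Q_p)$.
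The exceptional quotients have rank at most $p$. So the $p$-adic analog of
the singularity conjecture holds for all such lattices of rank greater
than $p$.

\section{Explicit Computations}\label{se-expli}

The results of the last two sections also apply to Markovian measures
which are not multiplicative. Let $G$ be the free group on $a,b$, and let
$T$ be its Cayley tree. Fix $\kappa\in(0,1)$ and set $\tau=(1-\kappa)/2$.
Let $m_\kappa$ be the law of the following infinite reduced word. The
first letter is uniform. Each letter is followed by itself with
probability $\kappa$, and by each of the two other possible letters with
probability $\tau$. So $m_\kappa$ is Markovian, with $r=1$ and
$q\in\{\kappa,\tau\}$, and $m_{1/3}$ is the uniform measure.

\begin{theorem}\label{th-kappa}
(i) Let $\kappa\leq1/3$, and define $\mu$ by
\[
\mu(a^{\pm1})=\mu(b^{\pm1})=c\:,\qquad\mu(a^{\pm1}b^{\pm1})=\frac14-c\:,
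\qquad c=\frac{\kappa(1+\kappa)}{2(1-\kappa+2\kappa^2)}\:,
\]
for all choices of signs. Then $\mu^\infty$ is equivalent to $m_\kappa$,
and the drift is
\[
\gamma=\frac{2(1-\kappa)^3}{(1+\kappa)(1-\kappa+2\kappa^2)}\:.
\]

(ii) Let $\kappa>1/3$. Then $\mu^\infty$ is singular with respect to
$m_\kappa$ for every finitely supported generating $\mu$.
\end{theorem}

\begin{proof}
(i) The condition $\kappa\leq1/3$ is equivalent to $c\leq1/4$. Set
$c'=1/2-c$. Say that an edge has type $a$ if its label is $a^{\pm1}$, and
type $b$ otherwise. On edges of type $a$ set $\alpha=c'$ and
$\beta=c/c'$. On edges of type $b$ set $\alpha=c$ and $\beta=1$. Set
$k=(1-c/c')/2$ from type $a$ to type $b$, and $k=0$ otherwise. These
weights show that $\mu$ is a Markovian step law. They give $p(e,f)=c$ if
$e$ and $f$ have the same type, and $p(e,f)=c'$ otherwise. Try
$x(e,f)=\kappa$ for equal types and $x(e,f)=\tau$ otherwise. The Traffic
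Equations become
\[
\kappa=c+\kappa(\kappa c+2\tau c')\:,\qquad
\tau=c'+\kappa(\kappa c'+2\tau c)\:.
\]
The first is the definition of $c$, and their sum reads
$\kappa+\tau=(1+\kappa)/2$. So both hold. By Theorem \ref{th-markov},
$\mu^\infty$ has the same transition probabilities as $m_\kappa$, and the
two measures are equivalent. Solving \eqref{eq-w}, the first letter is $b$
with probability $\kappa/(1+\kappa)$. Then \eqref{eq-drift} gives
$\gamma=2-6c-2(1-4c)(1+\tau)\kappa/(1+\kappa)$, which simplifies as
stated.

(ii) Define $\chi$ by $\chi(a)=s$ and $\chi(b)=t$. For a letter $l$, give
the edge from $g$ to $gl$ the value $\Lambda=\chi(g)z_l$. Set
$Z_a=z_a+z_{a^{-1}}$ and $Z_b=z_b+z_{b^{-1}}$. By Lemma \ref{le-forms}, we
obtain a $\chi$-form on $M$ as soon as
\[
z_{a^{\pm1}}=s^{\pm1}(\kappa z_{a^{\pm1}}+\tau Z_b)\:,\qquad
z_{b^{\pm1}}=t^{\pm1}(\kappa z_{b^{\pm1}}+\tau Z_a)\:.
\]
For $s,t\notin\{\kappa,1/\kappa\}$, this system has a non-zero solution if
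$\Psi(s)\Psi(t)=1$, where
\[
\Psi(s)=\Psi(1/s)=\frac{\tau s}{1-\kappa s}+\frac{\tau}{s-\kappa}\:.
\]
The function $\Psi$ is continuous on $(1/\kappa,\infty)$, with limits
$-\infty$ and $-\tau/\kappa$ at the two ends. Since $\kappa>1/3$, we have
$-\kappa/\tau<-\tau/\kappa$. So there is a compact interval
$I\subset(1/\kappa,\infty)$ such that $\Psi(I)$ is a neighborhood of
$-\kappa/\tau$. Now $1/\Psi(s^{\pm1})\to-\kappa/\tau$ as $s\to\infty$.
Hence, for all large $s$, the equation $\Psi(s^{\pm1})\Psi(t)=1$ has a
solution $t\in I$. We conclude by Lemma \ref{le-char}, with $\phi$ and
$\psi$ the exponent sums in $a$ and $b$.
\end{proof}

\section{Entropy and Extremal Trees}\label{se-entropy}

Assume that $G$ acts freely and that all degrees are at least 3. Give
arbitrary positive lengths $\ell(e)=\ell(\bar e)$ to the edges of $Y$, and
lift them to $T$. The drift $\gamma$ is now computed for this metric, and
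the {\em volume} $v$ is the exponential growth rate of the orbit $Go$. The
fundamental inequality reads $h\leq\gamma v$. For a free product of finite
groups with its natural generators, equality is attained
\cite[Proposition 5.2]{MaMa}. For metric graphs, the answer depends on the
graph but not on the lengths.

\begin{proposition}
If $Y$ has a feedback vertex, then $h=\gamma v$ for some finitely
supported symmetric generating $\mu$. Otherwise, $h<\gamma v$ for all such
$\mu$.
\end{proposition}

\begin{proof}
Let $(\sigma_x)$ be the Patterson--Sullivan density. It is an equivariant
family of finite measures, with $d\sigma_{e^+}/d\sigma_{e^-}$ equal to
$1/F_e$ on $\partial_e$ and to $F_e$ on $\partial_{\bar e}$, where
$F_e=\exp(-v\ell(e))$. Blach\`ere, Ha\"{\i}ssinsky and Mathieu
\cite[Corollary 1.4 and Theorem 1.5]{BHM} prove that, for $\mu$ as in the
statement, $h=\gamma v$ iff $\mu^\infty$ is equivalent to $\sigma_o$.

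We check that $\sigma_o/\|\sigma_o\|$ is multiplicative; for results of
this kind, see \cite[Chapter 6]{BPP}. Comparing densities on each
$\partial_e$ with $e^-=x$, we get
\[
\sum_{e^-=x}\frac{F_e}{1-F_e^2}\,\sigma_{e^+}
=\Bigl(1+\sum_{e^-=x}\frac{F_e^2}{1-F_e^2}\Bigr)\sigma_x\:.
\]
So the map $x\mapsto\sigma_x/\|\sigma_x\|$ is harmonic for the reversible
chain with the invariant conductances
$\|\sigma_{e^-}\|\,\|\sigma_{e^+}\|\,F_e/(1-F_e^2)$. By optional stopping,
$\sigma_o/\|\sigma_o\|$ is stationary for the walk induced on $Go$. By
Proposition \ref{pr-harm}, it is the exit law $m_o$ of the chain.

The result now follows from Theorem \ref{th-sing}. The walk built in Case
1 of its proof is symmetric, because the chain induced on $Gx$ is
reversible with respect to a measure which is constant on $Gx$.
\end{proof}

\end{document}
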